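\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ptl}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The sub-Lorentzian isoperimetric problem]{The isoperimetric problem in the sub-Lorentzian Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}


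\begin{abstract}
We study the problem of maximizing horizontal area for given volume in the Heisenberg group with its left-invariant sub-Lorentzian metric. Borza, Pinamonti and Zoghlami conjectured that the maximizers belong to an explicit family $S_C$, $C>0$, of boost-invariant surfaces of constant mean curvature. We decide this conjecture for free and for fixed boundary conditions, with no smoothness assumption on the competitors. In dilation cones with timelike walls that are periodic under a boost, maximizers always exist, and they belong to the conjectured family exactly when the cone is invariant under all boosts. In that case they are unique up to dilations, they have $C>2$, and we obtain a sharp isoperimetric inequality with a quadratic remainder. We also prove that every $S_C$ is the only maximizer among its compactly supported perturbations, and that an infinite-dimensional family of acausal surfaces outside the conjectured family has the same property.
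\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with surfaces of largest area for a given volume in the sub-Lorentzian Heisenberg group $\hh$. This is the space $\rr^3$ with the horizontal distribution spanned by
\[
X=\frac{\ptl}{\ptl x}-\frac y2\,\frac{\ptl}{\ptl z},\qquad
Y=\frac{\ptl}{\ptl y}+\frac x2\,\frac{\ptl}{\ptl z},
\]
and the Lorentzian metric on this distribution for which $X,Y$ are orthonormal and $X$ is timelike and future-directed. Volume is Lebesgue measure. A smooth surface $S=\{u=0\}$ is spacelike when $(Xu)^2>(Yu)^2$, and its horizontal area is
\begin{equation}
\label{eq:area}
\tag{*}
\int_S\frac{\sqrt{(Xu)^2-(Yu)^2}}{|\nabla u|}\,d\mathcal H^2,
\end{equation}
where the gradient and the surface measure are Euclidean. We shall extend this functional to the boundary of any past set, so that no regularity is required of competitors.

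Borza, Pinamonti and Zoghlami \cite{BPZ} showed that smooth isoperimetric candidates have constant mean curvature, and classified the surfaces of constant mean curvature that are invariant under boosts. Among them are the surfaces $S_C\subset\{x>0\}$, $C>0$, given by
\[
x^2-y^2=1+C^2+2C\cosh s,\qquad z=\tfrac12(s+C\sinh s),\qquad s\in\rr.
\]
It is conjectured in \cite{BPZ} that the isoperimetric maximizers belong to this family, up to isometries and dilations. Since $S_C$ has infinite area, a boundary condition has to be chosen to make this statement precise. We treat both free and fixed boundaries.

For the free boundary problem we take a dilation cone $K$ with timelike walls in the chronological future of the origin. We assume that $K$ is periodic under a boost of rapidity $\ell$, and we measure the volume $V(E)$ of a periodic past set $E\subset K$, and the area $A(E)$ of its boundary in $K$, over one period. Remark~\ref{rem:periodic} explains why periodic cones are the natural ones. We prove in Theorem~\ref{thm:existence} that $A^4/V^3$ always attains its maximum. When $K$ is invariant under all boosts, that is,
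\[
K=\{x>|y|,\ a(x^2-y^2)<4z<b(x^2-y^2)\},\qquad -1<a<b<1,
\]
Theorem~\ref{thm:sharp} gives the sharp inequality
\[
A(E)^4\le \frac{64\,\ell}{27}\,\Big[\frac{1+C^2}{2}\,s+C\sinh s\Big]_{s_1}^{s_2}\;V(E)^3,
\]
where $C>2$ and $s_1<s_2$ depend only on $a$ and $b$. Equality holds exactly when, after a dilation, $E$ is bounded by a certain vertical translate of the band $s_1<s<s_2$ of $S_C$. Competitors are not assumed to be invariant under all boosts, the period $\ell$ is arbitrary, and every $C>2$ occurs for some cone. For all the other periodic cones, Theorem~\ref{thm:converse} shows that no maximizer belongs to the conjectured family.

For the fixed boundary problem we prove in Theorem~\ref{thm:compact} that every $S_C$, $C>0$, has strictly larger area than any of its compactly supported perturbations enclosing the same volume. The perturbation need not be small. However, this property does not characterize the family. The same theorem applies to a family of acausal surfaces depending on an arbitrary smooth function $h:\rr\to\rr$ with $|h'|\le1$. When $h$ is bounded and not constant, the surface cannot be obtained from any $S_C$ by isometries and dilations.

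The plan of the paper is as follows. Section~\ref{sec:prelim} contains the definition of area for past sets and the inequality on which all the comparisons rest. In Section~\ref{sec:surfaces} we show that the surfaces $S_C$ foliate the future of a hyperbolic cylinder, and we construct the non-symmetric examples. In Section~\ref{sec:geom} we find the translates of $S_C$ that meet the walls of a given invariant cone orthogonally. The fixed boundary problem is solved in Section~\ref{sec:compact} and the free boundary problem in Section~\ref{sec:cones}.

We close with some comments on earlier work. In Minkowski space, Bahn and Ehrlich \cite{BE} proved that pieces of hyperboloids maximize area for given cone volume and solid angle. There the same hypersurface is optimal in every cone, in contrast with what happens in $\hh$. Quantitative versions are due to Lange and Peteranderl \cite{LP}. Cavalletti and Mondino \cite{CM} obtained an isoperimetric inequality under synthetic timelike Ricci curvature bounds, but $\hh$ satisfies no such bound \cite{BRZ}. As pointed out in \cite{BPZ}, no isoperimetric result was available in sub-Lorentzian geometry. Our non-symmetric examples may be compared with the entire hypersurfaces of constant mean curvature found by Treibergs \cite{T} in Minkowski space.

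The conjecture in \cite{BPZ} is the Lorentzian counterpart of Pansu's conjecture \cite{P}. The latter was proved for $C^2$ boundaries by Ritor\'e and Rosales \cite{RR}, using the ruling of constant mean curvature surfaces by horizontal lifts of circles. A proof in the general case appears in a recent preprint of Chen, Kao and Lien \cite{CKL}. We compare areas by applying the divergence theorem to the horizontal normal of a foliation by surfaces of constant mean curvature. This technique was used by Ritor\'e \cite{R} in the sub-Riemannian case and by Pozuelo and Ritor\'e \cite{PR} in the sub-Finsler case, with foliations of a vertical cylinder by translates of the candidate. The foliations used here are different and fill the whole region available to the competitors.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The sub-Lorentzian Heisenberg group}

We follow the conventions of \cite{BPZ}. The product in $\hh$ is
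\[
(x,y,z)*(x',y',z')=\big(x+x',y+y',z+z'+\tfrac12(xy'-x'y)\big).
\]
The fields $X$, $Y$ and $Z=[X,Y]=\ptl/\ptl z$ are left-invariant and divergence-free, and they span a parallelepiped of unit volume. The $Z$-component of a vector in this frame is given by the form $\omega=dz-\frac12(x\,dy-y\,dx)$. The Lebesgue measure of a set $E$ is written $|E|$.

By \cite[\S 2.1]{BPZ}, the isometries of $\hh$ are the compositions of left translations with the linear maps $(x,y,z)\mapsto(L(x,y),(\det L)z)$, $L\in O(1,1)$. They include the vertical translations and the \emph{boosts}
\[
B_v(x,y,z)=(x\cosh v+y\sinh v,\ x\sinh v+y\cosh v,\ z).
\]
A \emph{similarity} is the composition of an isometry with a dilation $(x,y,z)\mapsto(\la x,\la y,\la^2z)$, $\la>0$. It projects to an affine similarity of the Minkowski plane of coordinates $(x,y)$.

A \emph{future unit field} is a vector field $\nu$ of the following form, with $\phi$ locally Lipschitz. We always pair it with the orthogonal spacelike field $W$:
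\begin{equation}
\label{eq:frame}
\nu=\cosh\phi\,X+\sinh\phi\,Y,\qquad W=\sinh\phi\,X+\cosh\phi\,Y.
\end{equation}
Since $X$ and $Y$ are divergence-free,
\begin{equation}
\label{eq:div}
\divv\nu=W(\phi).
\end{equation}

\subsection{Past sets and horizontal area}

A measurable subset $E$ of an open set $\Om\subset\hh$ is a \emph{past set in $\Om$} if the two distributions
\[
\mu_\pm=-(X\pm Y)\chi_E
\]
are non-negative in $\Om$. They are then Radon measures. The chronological past of any subset of $\hh$ is an example, because its characteristic function does not increase along the flow of $X+\kappa Y$ when $|\kappa|<1$. We identify sets that differ by a null set. The \emph{boundary of $E$ in $\Om$} is the support of $\mu=\mu_++\mu_-$.

Write $\mu_\pm=f_\pm\,\mu$. Following the usual definition of a homogeneous function of a measure \cite{GS}, we define the \emph{area measure} of $E$ by
\[
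A_E=\sqrt{f_+f_-}\;\mu.
\]
It is preserved by the isometries that preserve time orientation. A dilation of ratio $\la$ multiplies area by $\la^3$ and volume by $\la^4$.

\begin{lemma}
\label{lem:basic}
Let $E$ be a past set in $\Om$, let $\psi\in C_c^\infty(\Om)$ be non-negative, and let $\nu$ be a future unit field in $\Om$. Then
\begin{equation}
\label{eq:basic}
\int\psi\,dA_E\le\int_E\divv(\psi\nu),
\end{equation}
with equality if and only if $W\chi_E=0$ in $\{\psi>0\}$. The left side is the infimum of the right side over all smooth future unit fields. In particular, it is upper semicontinuous under $L^1_{loc}$ convergence of past sets.
\end{lemma}

\begin{proof}
By mollification, $\int_E\divv(\xi(X\pm Y))=\int\xi\,d\mu_\pm$ for every Lipschitz function $\xi$ with compact support in $\Om$. We have
\[
2\nu=e^\phi(X+Y)+e^{-\phi}(X-Y),\qquad 2W=e^\phi(X+Y)-e^{-\phi}(X-Y).
\]
Hence
\[
\int_E\divv(\psi\nu)=\int\psi\,\frac{e^\phi f_++e^{-\phi}f_-}{2}\,d\mu,\qquad
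W\chi_E=-\frac{e^\phi f_+-e^{-\phi}f_-}{2}\,\mu .
\]
The inequality between the arithmetic and geometric means gives \eqref{eq:basic} and its equality case.

For $\eps>0$, the Borel function $\phi_\eps=\frac12\log\big((f_-+\eps)/(f_++\eps)\big)$ is bounded and satisfies
\[
\tfrac12\big(e^{\phi_\eps}f_++e^{-\phi_\eps}f_-\big)\le\sqrt{(f_++\eps)(f_-+\eps)}.
\]
We approximate $\phi_\eps$, $\mu$-almost everywhere, by uniformly bounded smooth functions and then let $\eps\to0$. This proves the statement about the infimum. The last assertion follows because the right side of \eqref{eq:basic} is continuous in $E$.
\end{proof}

We shall also use the compactness theorem for functions of bounded horizontal variation \cite{GN}: a uniformly bounded sequence of functions, whose derivatives along $X$ and $Y$ are measures with locally uniformly bounded mass, has a subsequence converging in $L^1_{loc}$. For past sets and $\psi\geq 0$ we have $0\le\int\psi\,d\mu_\pm\le\int_\Om|(X\pm Y)\psi|$. So every sequence of past sets in $\Om$ has a convergent subsequence, and the limit is again a past set.

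\subsection{Spacelike surfaces}
\label{sub:surfaces}

Let $S=\{u=0\}$ be a smooth spacelike surface, with the sign of $u$ chosen so that $Xu>|Yu|$ on $S$. Then $E=\{u<0\}$ is a past set, the measures $\mu_\pm$ have densities $(Xu\pm Yu)/|\nabla u|$ on $S$, and $A_E$ is given by \eqref{eq:area}. In any frame \eqref{eq:frame}, the condition $Xu>|Yu|$ reads $\nu u>|Wu|$, and $(Xu)^2-(Yu)^2=(\nu u)^2-(Wu)^2$.

The \emph{horizontal normal} of $S$ is the only future unit field $\nu$ along $S$ for which $W$ is tangent to $S$. The area of $S$ is the flux of this field. The \emph{mean curvature} of $S$ is $H=W(\phi)$, and the integral curves of $W$ are the \emph{characteristic curves} of $S$. If $H=1$, the point
\begin{equation}
\label{eq:center}
c=(x-\cosh\phi,\ y-\sinh\phi)\in\rr^2
\end{equation}
satisfies $W(c)=0$. Thus each characteristic curve is a horizontal lift of an arc of a unit hyperbola, with \emph{center} $c$.

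\section{The surfaces $S_C$ and other examples}
\label{sec:surfaces}

For $C\ge0$ and $v,s\in\rr$ we define
\[
\Phi(C,v,s)=\big(C\cosh v+\cosh(v+s),\ C\sinh v+\sinh(v+s),\ \tfrac12(s+C\sinh s)\big).
\]
Then $\Phi(C,v,s)=B_v(\Phi(C,0,s))$ and $S_C=\Phi(\{C\}\times\rr^2)$. At the point $\Phi(C,v,s)$ we write
\[
r^2=x^2-y^2=1+C^2+2C\cosh s,\qquad D=(1+C^2)\cosh s+2C.
\]
Let $U=\{x>\sqrt{1+y^2}\}$.

\begin{lemma}
\label{lem:foliation}
The map $\Phi$ is a real-analytic diffeomorphism from $[0,\infty)\times\rr^2$ onto $\overline U$. In the coordinates $(C,v,s)$, the fields \eqref{eq:frame} with $\phi=v+s$ satisfy
\begin{equation}
\label{eq:nuCv}
W=\frac{\ptl}{\ptl s},\qquad \nu(C)=\frac{r^2}{D},\qquad \nu(v)=\frac{2\sinh s}{D},\qquad \divv\nu=1.
\end{equation}
\end{lemma}

\begin{proof}
We identify horizontal vectors with their projections to the plane. Then $(\cosh v,\sinh v)=\cosh s\,\nu-\sinh s\,W$, and so
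\begin{equation}
\label{eq:position}
(x,y)=(1+C\cosh s)\,\nu-C\sinh s\,W.
\end{equation}
Computing the $Z$-components with $\omega$, we obtain
\begin{equation}
\label{eq:dPhi}
\begin{split}
\Phi_s&=W,\\
\Phi_C&=\cosh s\,\nu-\sinh s\,W+\sinh s\,Z,\\
\Phi_v&=-C\sinh s\,\nu+(1+C\cosh s)\,W-\tfrac12r^2Z.
\end{split}
\end{equation}
Since $r^2\cosh s-2C\sinh^2s=D$, the Jacobian of $\Phi$ has absolute value $D/2>0$, and $r^2\Phi_C+2\sinh s\,\Phi_v-D\nu$ is a multiple of $W$. Together with \eqref{eq:div} this gives \eqref{eq:nuCv}.

It remains to see that $\Phi$ is bijective. Fix $z$. For each $C\ge0$ the equation $2z=s+C\sinh s$ has a unique solution $s$, and along these solutions
\[
\frac{d(r^2)}{dC}=2C+2\cosh s-\frac{2C\sinh^2s}{1+C\cosh s}=\frac{2D}{1+C\cosh s}>0.
\]
Moreover $r=1$ for $C=0$, and $r\ge1+C$. Hence $(C,s)\mapsto(r,z)$ is a bijection onto $[1,\infty)\times\rr$. Finally, the boosts act simply transitively on the points of $\overline U$ with given $r$ and $z$.
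\end{proof}

In particular, each $S_C$ is a closed, connected, embedded real-analytic surface. Other surfaces can be assembled from the same characteristic curves.

\begin{definition}
Given a smooth function $h:\rr\to\rr$ with $|h'|\le1$, we set
\[
\Sigma_h=\Phi\big(\{C=e^{h(v)}\}\big),\qquad
E_h=\hh\setminus\Phi\big(\{C\ge e^{h(v)}\}\big).
\]
For $h\equiv\log C$ we recover $\Sigma_h=S_C$.
\end{definition}

\begin{proposition}
\label{prop:examples}
The surface $\Sigma_h$ is a properly embedded, spacelike and acausal plane, and it bounds the past set $E_h$. Its horizontal normal is the field $\nu$ of Lemma~\ref{lem:foliation}, and its mean curvature is $1$. If $h$ is bounded and not constant, then $\Sigma_h$ is not the image of any $S_C$ under a similarity.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:foliation}, $\Sigma_h$ is a properly embedded plane and $\ptl E_h=\Sigma_h$. The function $u=\log C-h(v)$ satisfies $Wu=0$ and
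\[
\nu u=\frac{r^2-2Ch'(v)\sinh s}{CD}>0
\]
in $U$, because $r^2>2C\cosh s$. This gives the assertions about the normal and the mean curvature. It also shows that $u$ is strictly increasing along future-directed causal curves in $U$. Such curves cannot leave $U$, since their projections are causal in the plane. Hence $\Sigma_h=\{u=0\}$ is acausal.

The centers of the characteristic curves of $\Sigma_h$ form the curve
\[
v\longmapsto e^{h(v)}(\cosh v,\sinh v).
\]
Similarities take characteristic curves to characteristic curves and centers to centers. So, if $\Sigma_h$ is similar to some $S_C$, this curve is a branch of a hyperbola $(x-x_0)^2-(y-y_0)^2=\text{const}$. When $h$ is bounded its asymptotes are the lines $x=\pm y$. Then $x_0=y_0=0$ and $h$ is constant.
\end{proof}

\section{Geometric properties of the surfaces $S_C$}
\label{sec:geom}

In the wedge $\{x>|y|\}$ we use the coordinates $(r,\theta,t)$ defined by
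\[
x=r\cosh\theta,\qquad y=r\sinh\theta,\qquad z=\tfrac14r^2t.
\]
Dilations multiply $r$, boosts translate $\theta$, and the volume element is $\frac14r^3\,dr\,d\theta\,dt$. The chronological future of the origin is $I^+=\{|t|<1\}$, see \cite{G,BPZ}. The horizontal frame
\begin{align*}
e_1&=\cosh\theta\,X+\sinh\theta\,Y=\frac{\ptl}{\ptl r}-\frac{2t}{r}\,\frac{\ptl}{\ptl t},\\
e_2&=\sinh\theta\,X+\cosh\theta\,Y=\frac1r\,\frac{\ptl}{\ptl\theta}+\frac2r\,\frac{\ptl}{\ptl t}
\end{align*}
is invariant under boosts. If we write $\phi=\theta+\beta$ in \eqref{eq:frame}, then $\nu=\cosh\beta\,e_1+\sinh\beta\,e_2$ and
\begin{equation}
\label{eq:polar}
\begin{aligned}
\nu r&=\cosh\beta,&\quad \nu\theta&=\frac{\sinh\beta}{r},&\quad \nu t&=\frac{2(\sinh\beta-t\cosh\beta)}{r},\\
Wr&=\sinh\beta,& W\theta&=\frac{\cosh\beta}{r},& Wt&=\frac{2m}{r},
\end{aligned}
\end{equation}
where $m=\cosh\beta-t\sinh\beta$. Note that $m>0$ when $|t|\le1$, and that $\nu$ is tangent to a level set of $t$ exactly when $\tanh\beta=t$.

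\begin{lemma}
\label{lem:ode}
Let $R>0$ and $\beta$ be smooth functions of $t$ on an interval $J\subset(-1,1)$. The surface $\{r=R(t)\}$ is spacelike, with horizontal normal given by $\phi=\theta+\beta(t)$ and mean curvature $1$, if and only if
\begin{equation}
\label{eq:ode}
2mR'=R\sinh\beta,\qquad 2m\beta'=R-\cosh\beta.
\end{equation}
In this case the function $\rho=r/R(t)$ and the fields defined by $\phi=\theta+\beta(t)$ satisfy, in the whole cone $\{t\in J\}$,
\begin{equation}
\label{eq:rho}
W\rho=0,\qquad \nu\rho>0,\qquad \divv\nu=\frac1\rho.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:polar} we get
\[
r\,W(\log\rho)=\sinh\beta-\frac{2mR'}{R},\qquad r\,W(\phi)=\cosh\beta+2m\beta'.
\]
So \eqref{eq:ode} is equivalent to $W\rho=0$ and $W(\phi)=R/r$. When the first equation in \eqref{eq:ode} holds we also have
\[
r\,\nu(\log\rho)=\cosh\beta-\frac{\sinh\beta\,(\sinh\beta-t\cosh\beta)}{m}=\frac1m>0.\qedhere
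\]
\end{proof}

We denote by $S_{C,z_0}$ the vertical translate $S_C+(0,0,z_0)$, and we keep the parameters $(v,s)$ on it.

\begin{lemma}
\label{lem:graph}
For $C>0$ and $z_0\in\rr$, the set $S_{C,z_0}\cap I^+$ is a graph $\{r=R(t)\}$ over the whole interval $(-1,1)$, on which $t$ is an increasing function of $s$. Along $S_{C,z_0}$ we have
\begin{equation}
\label{eq:beta}
\tanh\beta=\frac{C\sinh s}{1+C\cosh s},\qquad r^2(\tanh\beta-t)=G_C(s)-4z_0,
\end{equation}
where
\[
G_C(s)=\frac{C(C^2-1)\sinh s}{1+C\cosh s}-2s.
\]
\end{lemma}

\begin{proof}
On $S_{C,z_0}$ both $r$ and $t$ depend only on $s$, and
\[
t=\frac{2s+2C\sinh s+4z_0}{1+C^2+2C\cosh s}.
\]
Thus $t>1$ for large $s$ and $t<-1$ for large $-s$. Also $dt/ds=Wt>0$ whenever $|t|\le1$. Hence $\{s:|t|<1\}$ is an interval, mapped diffeomorphically onto $(-1,1)$.

The first formula in \eqref{eq:beta} follows by comparing \eqref{eq:position} with $(x,y)=re_1=r(\cosh\beta\,\nu-\sinh\beta\,W)$. The second one follows from the first and from $r^2=2(1+C\cosh s)+C^2-1$.
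\end{proof}

The next result provides the candidate for each boost-invariant cone.

\begin{proposition}
\label{prop:orthogonal}
Let $-1<a<b<1$. There exist $C>2$, $z_0\in\rr$ and $s_1<s_2$ such that, on $S_{C,z_0}$,
\begin{equation}
\label{eq:orthogonal}
t=\tanh\beta=a\ \text{ at }s=s_1,\qquad t=\tanh\beta=b\ \text{ at }s=s_2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1}. We solve \eqref{eq:ode} on $[a,b]$ with $\tanh\beta=t$ at both ends.

Take the initial values $\beta(a)=\artanh a$ and $R(a)=R_0\ge0$. Choose $\eps>0$ with $|t|\le1-\eps$ on $[a,b]$. Then $\eps\cosh\beta\le m\le2\cosh\beta$, so that
\[
|R'|\le\frac{R}{2\eps},\qquad|\beta'|\le\frac{R+1}{2\eps}.
\]
The solution therefore exists on $[a,b]$, depends continuously on $R_0$, and satisfies $R\ge R_0e^{-1/\eps}$.

For $R_0=0$ we have $R\equiv0$ and $\beta'<0$, so $\beta(b)<\artanh b$. Now fix $M$ larger than $|\artanh a|$ and $|\artanh b|$. If $R_0$ is large, then
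\[
\beta'\ge\frac{R_0e^{-1/\eps}-\cosh M}{4\cosh M}>\frac{2M}{b-a}\qquad\text{whenever }|\beta|\le M.
\]
So $\beta$ reaches the value $M$ and cannot return below it, and $\beta(b)>\artanh b$. By continuity, some $R_0>0$ gives $\beta(b)=\artanh b$.

\emph{Step 2}. The surface $\Sigma=\{r=R(t),\ a\le t\le b\}$ lies in some $S_{C,z_0}$ with $C\ge2$.

The function $\zeta=\beta-\artanh t$ vanishes at $a$ and $b$. It has a zero $t_0$ with $\zeta'(t_0)\ge0$: either $a$ itself or the first zero after $a$. At $t_0$ we have $m=1/\cosh\beta$ and $(1-t^2)^{-1}=\cosh^2\beta$, and so
\[
0\le\zeta'(t_0)=\tfrac12\cosh\beta\,(R-3\cosh\beta).
\]
By Lemma~\ref{lem:ode}, $\Sigma$ has mean curvature $1$. Consider a characteristic curve through a point with $t=t_0$. Its center \eqref{eq:center}, computed at that point, is
\[
c=(R-\cosh\beta)\,e_1-\sinh\beta\,e_2.
\]
Since $R-\cosh\beta\ge2\cosh\beta$, this vector is future-directed and timelike. Thus $c=C(\cosh v,\sinh v)$ for some $v$, with $C^2\ge4\cosh^2\beta-\sinh^2\beta\ge4$.

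Parameterize the curve by $s=\phi-v$. It has the same projection to the plane as $s\mapsto\Phi(C,v,s)$. Both curves are horizontal, so they differ by a vertical translation $(0,0,z_0)$. As $Wt$ has a positive lower bound on $\Sigma$, the curve runs from $t=a$ to $t=b$, and its images under the boosts cover $\Sigma$. Hence $\Sigma$ is a band $s_1\le s\le s_2$ of $S_{C,z_0}$, and \eqref{eq:orthogonal} holds.

\emph{Step 3}. By \eqref{eq:beta} and \eqref{eq:orthogonal} we have $G_C(s_1)=G_C(s_2)$. But
\[
G_2'(s)=-\frac{2(\cosh s-1)(4\cosh s+5)}{(1+2\cosh s)^2},
\]
so $G_2$ is strictly decreasing. Therefore $C>2$.
\end{proof}

\begin{example}
\label{ex:symmetric}
Let $C>2$. The function $G_C$ is odd, $G_C'(0)=(C-2)(C+1)>0$, and $G_C(s)\to-\infty$ as $s\to+\infty$. So there is $\sigma>0$ with
\[
C(C^2-1)\sinh\sigma=2\sigma(1+C\cosh\sigma).
\]
By \eqref{eq:beta}, the conditions \eqref{eq:orthogonal} hold with
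\[
z_0=0,\qquad s_2=-s_1=\sigma,\qquad b=-a=\frac{C\sinh\sigma}{1+C\cosh\sigma}.
\]
Hence every $C>2$ occurs in Proposition~\ref{prop:orthogonal}.
\end{example}

\section{Maximization property under compact perturbations}
\label{sec:compact}

The following theorem applies to all the surfaces $\Sigma_h$, and in particular to $S_C$ for every $C>0$.

\begin{theorem}
\label{thm:compact}
Let $h$ be smooth with $|h'|\le1$, and let $\Om\subset\hh$ be a bounded open set. Let $E$ be a past set in $\hh$ that coincides with $E_h$ outside a compact set $Q\subset\Om$. Then
\begin{equation}
\label{eq:compact}
A_E(\Om)-|E\cap\Om|\le A_{E_h}(\Om)-|E_h\cap\Om|,
\end{equation}
with equality only if $E=E_h$. In particular, if $|E\cap\Om|=|E_h\cap\Om|$ and $E\ne E_h$, then $A_E(\Om)<A_{E_h}(\Om)$.
\end{theorem}

\begin{proof}
We extend the field of Lemma~\ref{lem:foliation} to $\hh$ by setting
\[
\phi=v+s\ \text{ in }\overline U,\qquad\phi=\arsinh y\ \text{ in }\hh\setminus U.
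\]
On $\ptl U$ we have $C=0$ and $y=\sinh(v+s)$. So the two definitions agree there and $\phi$ is locally Lipschitz. Outside $\overline U$ we have $W(\phi)=\cosh\phi/\sqrt{1+y^2}=1$. Hence $\divv\nu=1$ almost everywhere in $\hh$.

Take $\psi\in C_c^\infty(\Om)$ with $\psi\ge0$ and $\psi=1$ near $Q$. Inequality \eqref{eq:basic} holds for $E$, and it is an equality for $E_h$ by Proposition~\ref{prop:examples}. The measures $A_E$ and $A_{E_h}$ agree outside $Q$. Subtracting, we get
\[
A_E(\Om)-A_{E_h}(\Om)\le\int(\chi_E-\chi_{E_h})\divv(\psi\nu)=|E\cap\Om|-|E_h\cap\Om|,
\]
which is \eqref{eq:compact}.

Suppose that equality holds. Then $W\chi_E=0$ in $\{\psi>0\}$ by Lemma~\ref{lem:basic}. So the function $f=\chi_E-\chi_{E_h}$, which vanishes outside $Q$, satisfies $Wf=0$ in $\hh$. The field $W$ is smooth and complete in each of the open sets $U$ and $\hh\setminus\overline U$. Indeed, in the first one $W=\ptl/\ptl s$, and in the second one its orbits are the horizontal lifts of the hyperbolas $\phi\mapsto(x_0+\cosh\phi,\sinh\phi)$, $x_0<0$. Hence $f$ is invariant, almost everywhere, under the flow of $W$. Since $Wy=\cosh\phi\ge1$, this flow moves $Q$ off itself in finite time. We conclude that $f=0$.
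\end{proof}

\begin{remark}
If $h$ is bounded and not constant, $\Sigma_h$ is a smooth acausal maximizer that lies outside the conjectured family, by Proposition~\ref{prop:examples}. One can take $h$ with compact support, or periodic. So for fixed boundary conditions every member of the family is a maximizer, but there are many others.
\end{remark}

\section{The isoperimetric inequality in cones}
\label{sec:cones}

A surface $\{t=a(\theta)\}$ is timelike when $|2-a'|>2|a|$, since $r\,e_1(t-a)=-2a$ and $r\,e_2(t-a)=2-a'$ along it. In that case the future unit vector given by
\begin{equation}
\label{eq:tangent}
\tanh\beta=\frac{2a}{2-a'}
\end{equation}
is tangent to it.

\begin{definition}
A \emph{periodic cone} of period $\ell>0$ is a set
\[
K=\{a(\theta)<t<b(\theta)\}\subset I^+,
\]
where $a<b$ are smooth $\ell$-periodic functions with values in $(-1,1)$ whose graphs, the \emph{walls} of $K$, are timelike. The cone is invariant under all boosts when $a$ and $b$ are constant, and then the walls are automatically timelike.

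For a past set $E$ in $K$ with $B_\ell(E)=E$, we denote by $V(E)$ and $A(E)$ the volume of $E$ and the mass of $A_E$ in the quotient $K/\langle B_\ell\rangle$. We call $E$ \emph{admissible} if $0<V(E)<\infty$, and we set
\[
\Lambda(K)=\sup\Big\{\frac{A(E)^4}{V(E)^3}:E\text{ admissible}\Big\}.
\]
An admissible set attaining the supremum is a \emph{maximizer}.
\end{definition}

For instance, the region below a periodic spacelike radial graph $r=f(\theta,t)$ is admissible if $f$ is bounded, and $V$ is then the volume of the dilation cone over one period of the graph. Taking $f=1$ shows that $\Lambda(K)>0$. The ratio $A^4/V^3$ is invariant under dilations.

\begin{remark}
\label{rem:periodic}
The cone over a smooth compact domain of the strip $\rr\times(-1,1)$ never has a timelike wall. Indeed, at a maximum point of $t-2\theta$ on the domain, the spacelike vector $e_2$ is tangent to the wall. Passing to the quotient by a boost allows a compact cross-section together with smooth timelike walls.
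\end{remark}

All integrals in this section are taken in $K/\langle B_\ell\rangle$. Lemma~\ref{lem:basic} holds there with the same proof, once $X\pm Y$ are replaced by the boost-invariant null fields $e_1\pm e_2=e^{\pm\theta}(X\pm Y)$. We write $\mathcal{N}$ for the compact annulus $\{a(\theta)\le t\le b(\theta)\}$, with $\theta\in\rr/\ell\mathbb Z$. The letter $\kappa$ denotes constants that do not depend on $E$ or on the indices below.

Fix a smooth non-decreasing function $\gamma$ with $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[2,\infty)$. Put $d=(t-a)(b-t)$ and
\[
\psi_j=\gamma(jd)\,\gamma(jr)\,\gamma(j/r).
\]
These functions have compact support in the quotient, they increase with $j$, and on any compact set they equal $1$ for large $j$.

\begin{lemma}
\label{lem:cone}
Let $\beta$ be a smooth function on $\mathcal N$ such that the future unit field $\nu$ given by $\phi=\theta+\beta$ is tangent to the walls of $K$. Then every admissible set $E$ satisfies
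\begin{equation}
\label{eq:cone}
A(E)\le\int_E\divv\nu\le\kappa\,V(E)^{3/4},
\end{equation}
and the first inequality is an equality if $W\chi_E=0$. Moreover, $\int(1-\psi_j)\,dA_E\to0$ as $j\to\infty$, uniformly among admissible sets with $V(E)\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, the functions $r\divv\nu$, $\nu r$ and $r\,\nu d$ are smooth on $\mathcal N$. The last one vanishes on $\ptl\mathcal N$, so $|\nu d|\le\kappa d/r$. It follows that
\begin{equation}
\label{eq:dominated}
|\divv(\psi_j\nu)|\le\kappa/r.
\end{equation}
For every $L>0$ we have
\[
\int_E\frac1r\le\frac{V(E)}{L}+\int_{\{r<L\}}\frac1r\le\frac{V(E)}{L}+\kappa L^3.
\]
Choosing $L=V(E)^{1/4}$ gives the second inequality in \eqref{eq:cone}. The first one, and the equality statement, follow from Lemma~\ref{lem:basic} with $\psi=\psi_j$ and dominated convergence.

Now apply Lemma~\ref{lem:basic} to $\psi_k-\psi_j$ with $k>j$. This function and its differential vanish where $\psi_j=1$. Using \eqref{eq:dominated} and letting $k\to\infty$, we obtain for $V(E)\le1$
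\[
\int(1-\psi_j)\,dA_E\le\kappa\int_{E\cap\{\psi_j<1\}}\frac1r\le\frac\kappa L+\kappa\int_{\{\psi_j<1,\ r<L\}}\frac1r.
\]
The last integral does not depend on $E$ and tends to $0$ as $j\to\infty$. Since $L$ is arbitrary, the proof is complete.
\end{proof}

\begin{theorem}
\label{thm:existence}
For every periodic cone $K$, the constant $\Lambda(K)$ is finite and there is a maximizer.
\end{theorem}

\begin{proof}
Define $\beta$ on $\ptl\mathcal N$ by \eqref{eq:tangent} and the analogous formula for $b$, and extend it smoothly to $\mathcal N$. Lemma~\ref{lem:cone} gives $\Lambda(K)<\infty$.

Take a maximizing sequence $E_i$, dilated so that $V(E_i)=1$. A subsequence converges in $L^1_{loc}$ to a periodic past set $E$ with $V(E)\le1$. By Lemmas~\ref{lem:basic} and \ref{lem:cone} there are numbers $\eps_j\to0$ such that
\[
A(E)\ge\int\psi_j\,dA_E\ge\limsup_{i\to\infty}\int\psi_j\,dA_{E_i}\ge\Lambda(K)^{1/4}-\eps_j.
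\]
So $A(E)^4\ge\Lambda(K)>0$. In particular $V(E)>0$, and $E$ is a maximizer.
\end{proof}

We can now solve the problem in boost-invariant cones.

\begin{theorem}
\label{thm:sharp}
Let $K=\{a<t<b\}$ with constants $-1<a<b<1$, and let $\ell>0$. Take $C>2$, $z_0$ and $s_1<s_2$ as in Proposition~\ref{prop:orthogonal}, and let $E_0$ be the part of $K$ on the past side of $S_{C,z_0}$. Given an admissible set $E$, let $E^*$ be the dilation of $E_0$ with $V(E^*)=V(E)$, and put $\alpha=V(E\setminus E^*)/V(E)$. Then
\begin{equation}
\label{eq:sharp}
A(E)\le\Big(1-\frac{3}{16}\,\alpha^2\Big)A(E^*).
\end{equation}
Consequently, the maximizers are exactly the dilations of $E_0$, and
\begin{equation}
\label{eq:constant}
\Lambda(K)=\frac{64\,\ell}{27}\Big[\frac{1+C^2}{2}\,s+C\sinh s\Big]_{s_1}^{s_2}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graph}, $S_{C,z_0}\cap K$ is a graph $\{r=R(t)\}$. Let $\rho$ and $\nu$ be as in Lemma~\ref{lem:ode}. Then $E_0=\{\rho<1\}$ and $E^*=\{\rho<\la\}$ for some $\la>0$. The field $\nu$ is tangent to the walls by \eqref{eq:orthogonal}. Hence Lemma~\ref{lem:cone} and \eqref{eq:rho} give
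\[
A(E)\le\int_E\frac1\rho,\qquad A(E^*)=\int_{E^*}\frac1\rho.
\]

Put $V=V(E)$ and $w=(\rho/\la)^4$. By homogeneity the set $\{w<\tau\}$ has volume $\tau V$. Therefore
\begin{equation}
\label{eq:minkowski}
A(E^*)=\frac V\la\int_0^1w^{-1/4}\,dw=\frac{4V}{3\la}.
\end{equation}
The set $E$ has volume $(1-\alpha)V$ in $\{w<1\}$ and volume $\alpha V$ in $\{w>1\}$. Since $w^{-1/4}$ is decreasing,
\begin{align*}
\int_E\frac1\rho&\le\frac V\la\Big(\int_0^{1-\alpha}w^{-1/4}\,dw+\int_1^{1+\alpha}w^{-1/4}\,dw\Big)\\
&=\big((1-\alpha)^{3/4}+(1+\alpha)^{3/4}-1\big)A(E^*).
\end{align*}
The binomial coefficients $\binom{3/4}{2k}$, $k\ge1$, are all negative, and the first one is $-3/32$. So the last factor in parentheses is at most $1-\frac3{16}\alpha^2$. This proves \eqref{eq:sharp} and identifies the maximizers.

By \eqref{eq:minkowski} with $\la=1$ we have $V(E_0)=\frac34A(E_0)$, so $\Lambda(K)=\frac{64}{27}A(E_0)$. By \eqref{eq:dPhi}, the area element of $S_{C,z_0}$, which is the flux element of its horizontal normal, equals
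\[
\tfrac12r^2\,dv\,ds=\Big(\frac{1+C^2}{2}+C\cosh s\Big)\,dv\,ds.
\]
Integrating over $[0,\ell]\times[s_1,s_2]$ gives \eqref{eq:constant}.
\end{proof}

For the symmetric cones of Example~\ref{ex:symmetric}, the maximizer is bounded by $S_C$ itself, and the inequality reads
\[
A(E)^4\le\frac{64\,\ell}{27}\big((1+C^2)\sigma+2C\sinh\sigma\big)\,V(E)^3.
\]
Our last result shows that the conjectured family is optimal in no other periodic cone.

\begin{theorem}
\label{thm:converse}
Let $K$ be a periodic cone. Suppose that the boundary in $K$ of some maximizer $E$ is contained in the image $S$ of a surface $S_C$ under a similarity. Then $K$ is invariant under all boosts.
\end{theorem}

\begin{proof}
\emph{Step 1}. We determine the position of $S$.

In $K\setminus S$ the function $\chi_E$ is annihilated by $X$, $Y$ and $[X,Y]$, so it is locally constant. The boundary of $E$ thus consists of the points of $S\cap K$ at which the values of $\chi_E$ on the two sides of $S$ differ. This set is open in $S$, non-empty, and invariant under $B_\ell$. So the closed, connected, embedded real-analytic surfaces $S$ and $B_\ell(S)$ have an open set in common, and they coincide.

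The centers of the characteristic curves of $S$ form a branch of a hyperbola. It is invariant under the projection of $B_\ell$, and so it is centered at the origin. Hence the similarity taking $S_C$ to $S$ projects to a linear map of the plane. It is therefore a composition of a linear isometry, a vertical translation and a dilation. It does not reverse time, since otherwise $S$ would lie in $\{x<0\}$. The linear isometries that preserve time leave $S_C$ invariant. After dilating $E$ we may thus assume that $S=S_{C,z_0}$.

Let $\rho$, $\beta(t)$ and $\nu$ be given in $I^+$ by Lemmas~\ref{lem:graph} and \ref{lem:ode}. The set $K\setminus S$ has two components, and only one of them has finite volume. Hence $E=K\cap\{\rho<1\}$.

\emph{Step 2}. The field $\nu$ is tangent to the walls of $K$.

Let $f$ be a smooth function on $\mathcal N$ and put $E_\eps=K\cap\{\rho<1+\eps f\}$. For $u=\rho-\eps f$ we have $\nu u=\nu\rho+O(\eps)$ and $Wu=O(\eps)$, uniformly on $\{u=1\}$. So, for small $|\eps|$, this surface is spacelike and its area differs from the flux of $\nu$ by $O(\eps^2)$. The divergence theorem gives
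\[
A(E_\eps)=\int_{E_\eps}\frac1\rho-\int_{\ptl\mathcal N}q\,(1+\eps f)^3\,d\theta+O(\eps^2).
\]
Here $q\,d\theta$ is the outward flux of $\nu$ through the part $\{\rho<1\}$ of the walls. The cube comes from homogeneity, which also shows that the vertex does not contribute. The function $q$ vanishes exactly where $\nu$ is tangent to the walls.

Denoting derivatives at $\eps=0$ by primes, we get $A'=V'-3\int_{\ptl\mathcal N}qf\,d\theta$. Since $E$ is a maximizer, $4VA'=3AV'$. Therefore
\[
\Big(1-\frac{3A}{4V}\Big)V'=3\int_{\ptl\mathcal N}qf\,d\theta
\]
for every $f$. A non-zero $f\ge0$ vanishing on $\ptl\mathcal N$ has $V'>0$, and so $3A=4V$. It follows that $q\equiv0$.

\emph{Step 3}. By \eqref{eq:polar}, tangency to the wall $t=a(\theta)$ means that
\begin{equation}
\label{eq:wall}
a'\sinh\beta(a)=2\big(\sinh\beta(a)-a\cosh\beta(a)\big).
\end{equation}
By \eqref{eq:beta}, the function $\beta$ has at most one zero. If $a$ were not constant, it would attain a regular value $\tau$ with $\beta(\tau)\ne0$. Being periodic, $a$ would take this value both with positive and with negative derivative. This is impossible, since \eqref{eq:wall} determines $a'$ from $\tau$. Hence $a$ is constant, and the same argument applies to $b$.
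\end{proof}

\end{document}
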